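\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mixed problems with an arbitrary separation]{Observability of mixed boundary value problems for parabolic equations with an arbitrary separation}
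\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Carleman estimate, observability, and null controllability for parabolic mixed Dirichlet-conormal problems over a Reifenberg-flat domain. The Dirichlet part may be any closed subset of the lateral boundary, because the boundary condition is used only through the energy inequality. In $C^{1,\beta}$ domains we obtain the optimal cost $e^{C/T}$ and the Lebeau--Robbiano spectral inequality, uniformly in the Dirichlet part.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded domain and $\cQ=(0,T)\times\Omega$. Given a closed set $\cD\subset[0,T]\times\p\Omega$, let $\cN$ be the rest of the lateral boundary. We study the problem
\begin{equation}\label{eq-mixed}
\begin{cases}
u_t-D_i(a^{ij}D_ju)+cu=h&\text{in }\cQ,\\
a^{ij}D_ju\,n_i=0&\text{on }\cN,\\
u=0&\text{on }\cD,
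\end{cases}
\end{equation}
where $(a^{ij})$ is symmetric and uniformly elliptic. The separation $\Gamma=\cD\cap\overline{\cN}$ may move with time.

The difficulty of \eqref{eq-mixed} lies at $\Gamma$. Even when $\p\Omega$ and $\Gamma$ are flat and fixed, solutions behave there like $\operatorname{Im}(x+iy)^{1/2}$. Thus $D^2u$ is not square integrable in the domain, and $Du$ is not square integrable on the boundary. Savar\'e \cite{Sav} obtained $L_2$-based estimates when $\p\Omega$ and $\Gamma$ are $C^{1,1}$ and $\Gamma$ advances at a bounded speed. Choi, Dong, and Li proved $L_p$ estimates \cite{CDL1} and mixed-norm estimates \cite{CDL2} for $Du$ when $\Omega$ is Reifenberg-flat and $\Gamma$ is close, at every scale, to a time-independent Lipschitz graph. See \cite{DU,KL} for recent work on the elliptic problem. A guiding question in these papers is how little can be assumed about $\p\Omega$ and $\Gamma$.

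In this paper we take up the same question for the estimates that go in the opposite direction, those of quantitative unique continuation. The basic one is the observability inequality
\begin{equation}\label{eq-intro-obs}
\|u(T,\cdot)\|_{L_2(\Omega)}\le C_T\|u\|_{L_2((0,T)\times\omega)}
\end{equation}
for solutions with $h=0$, where $\omega\subset\Omega$ is an arbitrary nonempty open set. Its dual form is null controllability: every initial state can be driven to zero by a source $h$ acting in $\omega$.

For a single boundary condition on a smooth domain, \eqref{eq-intro-obs} is due to Lebeau and Robbiano \cite{LR} and to Fursikov and Imanuvilov \cite{FI}. One can take $C_T=e^{C/T}$, and this is optimal \cite{Mil}. Burq and Moyano \cite{BM} treated the Dirichlet and Neumann conditions on $W^{2,\infty}$ domains. Apraiz, Escauriaza, Wang, and Zhang \cite{AEWZ} treated the Dirichlet Laplacian on locally star-shaped Lipschitz domains. These proofs rely on reflection or on boundary integrals of $|Du|^2$, and both are obstructed by the singularity at $\Gamma$. The work closest to ours is that of Cornilleau and Robbiano \cite{CR}. Using pseudodifferential calculus, they proved a Carleman estimate for the elliptic mixed problem with a smooth boundary and a smooth, fixed separation, and deduced a controllability result for the heat equation.

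We show that \emph{no assumption on the separation is needed, either in space or in time}, and that $\Omega$ may be a Reifenberg-flat domain as in \cite{CDL1,CDL2}. In fact, we prove \eqref{eq-intro-obs} for every function that solves the equation inside $\cQ$ and satisfies the energy inequality. If the flatness parameter $\gamma$ is small, then
\[
C_T=\exp\big(CT^{-1-O(\gamma)}\big),
\]
and if $\p\Omega\in C^{1,\beta}$, then $C_T=e^{C/T}$. The constants do not depend on $\cD$. We also prove the corresponding spectral inequality. Examples show that, in the class of functions just described, a loss of order $\gamma$ in the exponent is unavoidable, and that an acute corner destroys observability.

To our knowledge, \eqref{eq-intro-obs} has not been proved before for a rough separation or for a moving one, even in a ball. On Reifenberg-flat domains it appears to be new already for the pure Dirichlet and pure conormal problems.

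The proof never integrates by parts up to the boundary. We use a weight of Fursikov--Imanuvilov type which is constant on $\p\Omega$ at each time, and we cut the solution off at a distance $\rho(t)$ from $\p\Omega$. Across a layer of this width the weight changes by a bounded factor. The cut-off produces an error which is as large as the main terms and is not a priori small. However, the energy inequality shows that, on weighted average in time, $\|Du\|$ is much smaller than $\rho^{-1}\|u\|$. A fixed part of the mass of $u$ therefore lies at distance at least $N\rho$ from the boundary, with $N$ large. There the weight is much larger than in the layer, and the error is absorbed. An extra convex term in the weight makes the interior estimate strong enough at the scale $\rho$ to avoid logarithmic losses.

The splitting of the conjugated operator and the displacement of critical points follow \cite{FI}. Powers of the distance to a smooth boundary were used as weights for degenerate and singular equations in \cite{CMV,BZ}. The example with a corner is modeled on Escauriaza's counterexample to backward uniqueness in acute sectors, described in \cite{LS}.

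Section \ref{S2} contains the assumptions and the main result. In Section \ref{S3} we construct the weight, and in Section \ref{S4} we prove the Carleman estimate. The main theorem is proved in Section \ref{S5}, and the examples are given in Section \ref{S6}.

\section{Notation and main result}\label{S2}

Functions are real-valued unless stated otherwise, and $0<T\le1$. We write
\[
\|\cdot\|=\|\cdot\|_{L_2(\Omega)},\qquad \delta(x)=\dist(x,\p\Omega),\qquad \omega_T=(0,T)\times\omega,\qquad Lu=D_i(a^{ij}D_ju).
\]
Let $C^\infty_{\cD}$ be the set of smooth functions on $\bR^{d+1}$ that vanish near $\cD$. Let $W^{0,1}_{2,\cD}(\cQ)$ be the closure of their restrictions in $L_2(0,T;W^1_2(\Omega))$. We call $u\in W^{0,1}_{2,\cD}(\cQ)$ a weak solution of \eqref{eq-mixed} with initial value $u_0$ and final value $u_T$ if, for all $\phi\in C^\infty_{\cD}$,
\begin{equation}\label{eq-weak}
\int_{\cQ}\big(-u\phi_t+a^{ij}D_juD_i\phi+cu\phi-h\phi\big)=\int_\Omega\big(u_0\phi(0,\cdot)-u_T\phi(T,\cdot)\big).
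\end{equation}

\subsection{Assumptions and main result}
We fix $\Lambda,\beta\in(0,1]$, $K\ge1$, and $R_0>0$. For a parameter $\gamma\ge0$, put
\[
\gamma_R=\gamma+KR^\beta .
\]

\begin{assumption}[$\gamma$]\label{A1}
The set $\Omega$ is bounded, open, and connected. For each $x_0\in\p\Omega$ and $R\in(0,R_0]$, there are orthonormal coordinates in which
\[
\{y:y^1>x_0^1+\gamma_RR\}\cap B_R(x_0)\subset\Omega\cap B_R(x_0)\subset\{y:y^1>x_0^1-\gamma_RR\}.
\]
\end{assumption}

\begin{assumption}[$\gamma$]\label{A2}
The matrix $a=(a^{ij})$ is symmetric and locally Lipschitz in $\cQ$, and
\[
a^{ij}\xi_i\xi_j\ge\Lambda|\xi|^2,\qquad |a^{ij}|\le\Lambda^{-1},\qquad \delta|Da|\le\gamma+K\delta^\beta,\qquad \delta^2|a_t|\le K.
\]
\end{assumption}

Assumption \ref{A1} $(\gamma)$ holds for $\gamma$-Reifenberg-flat domains, whose boundaries may be fractal. With $\gamma=0$ it holds for $C^{1,\beta}$ domains. Lipschitz coefficients satisfy Assumption \ref{A2} $(0)$. Some interior regularity of the coefficients is necessary, since unique continuation fails for H\"older coefficients when $d\ge3$; see \cite{Fil}.

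Given $f\in L_2(\cQ)$, we denote by $\cS(f)$ the set of functions
\[
u\in C([0,T];L_2(\Omega))\cap L_2(0,T;W^1_2(\Omega)),\qquad u_t,\,D^2u\in L_{2,\mathrm{loc}}(\cQ),
\]
such that
\begin{equation}\label{eq-ineq}
|u_t-Lu|\le K\delta^{-1}|Du|+K\delta^{-2}|u|+|f|\quad\text{a.e. in }\cQ
\end{equation}
and, for $0\le t_1<t_2\le T$,
\begin{equation}\label{eq-energy}
\|u(t_2)\|^2+K^{-1}\int_{t_1}^{t_2}\|Du\|^2\,dt\le\|u(t_1)\|^2+\int_{t_1}^{t_2}\big(K\|u\|^2+2\|f\|\|u\|\big)\,dt .
\end{equation}
No boundary condition appears in this definition.

\begin{theorem}\label{MT}
There exists $\gamma_0=\gamma_0(d,\Lambda)>0$ with the following property. Let
\[
\kappa\in[1,2),\qquad k=\frac{\kappa}{2-\kappa},\qquad 0\le\gamma\le\gamma_0(\kappa-1).
\]
Suppose that Assumptions \ref{A1} $(\gamma)$ and \ref{A2} $(\gamma)$ hold, and let $\omega\subset\Omega$ be nonempty and open. Then the following statements hold with $C=C(\Omega,\omega,\Lambda,K,\beta,\kappa)$.

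$(a)$ Every $u\in\cS(0)$ satisfies
\begin{equation}\label{eq-obs}
\|u(T)\|\le e^{C/T^k}\|u\|_{L_1(\omega_T)}.
\end{equation}

$(b)$ Let $\cD\subset[0,T]\times\p\Omega$ be any closed set and $|c|\le K$. For every $u_0\in L_2(\Omega)$ there is a function $h$, vanishing outside $\omega_T$, such that
\[
\|h\|_{L_\infty(\cQ)}\le e^{C/T^k}\|u_0\|
\]
and \eqref{eq-mixed} has a weak solution with initial value $u_0$ and final value $0$.

$(c)$ Suppose that $a$ does not depend on $t$. Let $V$ be any closed subspace of $W^1_2(\Omega)$ containing $C_c^\infty(\Omega)$, and let $\cL$ be the self-adjoint operator associated with the form $\int_\Omega a^{ij}D_juD_iv$ on $V$. Then, for $\mu\ge1$ and every $v$ in the range of the spectral projection $\bI_{[0,\mu]}(\cL)$,
\[
\|v\|\le e^{C\mu^{\kappa/2}}\|v\|_{L_2(\omega)}.
\]
\end{theorem}

When $\gamma=0$ we may take $\kappa=k=1$. Then $(a)$ and $(b)$ have the cost $e^{C/T}$, and $(c)$ is the spectral inequality of \cite{LR,JL} with its usual exponent $\sqrt\mu$.

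\begin{remark}
Part $(a)$ applies to every solution of \eqref{eq-mixed} with $h=0$ and bounded $c$ that satisfies the energy inequality. It applies equally to Robin conditions with a nonnegative time-dependent coefficient. It also applies to the difference of two solutions of the Signorini problem, where the separation is itself unknown.

Part $(b)$ is null controllability in the usual sense whenever weak solutions are unique. Uniqueness is classical if $\cD$ does not depend on $t$; see \cite[Theorem 2.4]{CDL1} for moving separations. We do not claim uniqueness for every closed set $\cD$.
\end{remark}

The next result shows that the geometric hypothesis in $(a)$ is of the right kind.

\begin{proposition}\label{prop-sharp}
Let $\Omega\subset\bR^2$ be a convex polygon with an interior angle $\alpha$, let $\omega\Subset\Omega$, and let $1<\vartheta<\pi/\alpha$. There are constants $K$ and $c_0>0$ such that, for every large $\mu$, some nonzero solution $u$ of the heat equation belongs to $\cS(0)$ for all $T\le1$ and satisfies
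\[
\|u(T)\|\ge\exp\big(c_0\mu^{\vartheta/2}-\mu T\big)\|u\|_{L_1(\omega_T)}.
\]
\end{proposition}

\begin{remark}
If $\alpha<\pi/2$, we can take $\vartheta>2$ and let $\mu\to\infty$. Then no observability inequality holds in $\cS(0)$. If $\vartheta<2$, we take $\mu$ to be a small multiple of $T^{-2/(2-\vartheta)}$, and we see that \eqref{eq-obs} forces $\kappa\ge\vartheta$. A regular $n$-gon satisfies Assumption \ref{A1} $(2\pi/n)$ and has $\pi/\alpha=1+2/(n-2)$. Hence the linear relation between $\gamma$ and $\kappa-1$ in Theorem \ref{MT} $(a)$ cannot be improved.

These examples are not solutions of \eqref{eq-mixed}. We do not know whether \eqref{eq-mixed} itself is observable on every Lipschitz domain. In particular, Theorem \ref{MT} does not contain the Dirichlet result of \cite{AEWZ}.
\end{remark}

\section{Preliminary estimates}\label{S3}

\begin{notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\Omega$, $\omega$, $\Lambda$, $K$, $\beta$, $\kappa$, and on auxiliary parameters that have already been fixed. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. These constants never depend on $T$ or on the large parameter $\sigma$ introduced below.
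\end{notation}

In Sections \ref{S3} and \ref{S4}, $\omega\Subset\Omega$ is a ball, and $\omega_0$ is the concentric ball of half the radius. Assumptions \ref{A1} $(\gamma)$ and \ref{A2} $(\gamma)$ are in force, with $\gamma$ smaller than a dimensional constant.

\subsection{A regularized distance}

\begin{lemma}\label{lem-psi}
There are $\psi\in C^\infty(\Omega)$, $r_0>0$, and $C_1=C_1(d)$ such that $D\psi\ne0$ in $\Omega\setminus\omega_0$, $\psi>0$ in $\Omega$, and, where $\delta<r_0$,
\begin{equation}\label{eq-psi}
|\psi-\delta|\le\delta/2,\qquad \tfrac12\le|D\psi|\le2,\qquad \psi|D^2\psi|\le C_1(\gamma+K\delta^\beta).
\end{equation}
Consequently $\psi\approx\delta$, $|D\psi|\lesssim1$, and $|D^2\psi|\lesssim\psi^{-1}$ in $\Omega$, and $|D\psi|\gtrsim1$ in $\Omega\setminus\omega_0$.
\end{lemma}

\begin{proof}
Choose $r_*\le R_0/4$ with $\gamma_{4r_*}\le1/20$. Let $x\in\Omega$ with $r=\delta(x)<r_*$, and let $x_0$ be a nearest boundary point. In the coordinates of Assumption \ref{A1} for $B_{4r}(x_0)$, put $l_x(y)=y^1-x_0^1$. The two inclusions in that assumption give
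\begin{equation}\label{eq-affine}
|\delta-l_x|\le4\gamma_{4r}r\quad\text{in }B_{r/2}(x),\qquad |Dl_x|=1.
\end{equation}

Let $\{\zeta_j\}$ be a Whitney partition of unity on $\Omega$. Thus $\zeta_j\in C_c^\infty(B_{r_j/4}(x_j))$ with $r_j=\delta(x_j)$, the supports have bounded overlap, and $|D^i\zeta_j|\le C(d)r_j^{-i}$ for $i\le2$. Put $l_j=l_{x_j}$ if $r_j<r_*$, and $l_j\equiv r_j$ otherwise. Then $\varrho=\sum_j\zeta_jl_j$ is smooth and positive.

Suppose that $r=\delta(x)<r_*/2$ and $x\in\operatorname{supp}\zeta_j$. Then $4r/5\le r_j\le4r/3$ and $B_{r/5}(x)\subset B_{r_j/2}(x_j)$. By \eqref{eq-affine}, the affine function $l_j-l_x$ is bounded by $C\gamma_rr$ in $B_{r/5}(x)$, so its gradient is bounded by $C\gamma_r$. Since $\varrho-l_x=\sum_j\zeta_j(l_j-l_x)$, we obtain
\[
|D^i(\varrho-l_x)(x)|\le C(d)\gamma_rr^{1-i},\qquad i=0,1,2.
\]
Hence $\varrho$ satisfies \eqref{eq-psi} near $\p\Omega$.

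The critical set of $\varrho$ is therefore compact. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near this set. By Sard's theorem, for almost every small $e\in\bR^d$ the function $\varrho+\zeta\,e\cdot x$ is positive and has only nondegenerate critical points. These are finite in number. Since $\Omega$ is connected and $d\ge2$, a diffeomorphism of $\Omega$ which is the identity outside a compact set moves them into $\omega_0$, as in \cite[Lemma 1.1]{FI}. Composing with its inverse gives $\psi$.
\end{proof}

\begin{lemma}\label{lem-layer}
There is $r_1>0$ such that, for $0<r\le r_1$ and $v\in W^1_2(\Omega)$,
\[
\|v\|^2\lesssim\int_{\{\psi>r\}}v^2+r^2\|Dv\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-psi}, we can choose $r_1$ so that
\[
\dv(\psi D\psi)=|D\psi|^2+\psi\Delta\psi\ge1/8\quad\text{where }\psi<2r_1.
\]
For $0<\epsilon<r/2$, let $\zeta$ be the piecewise linear function that vanishes outside $(\epsilon,2r)$ and equals $1$ on $[2\epsilon,r]$. The field $\zeta(\psi)v^2\psi D\psi$ has compact support, so its divergence has integral zero. As $\zeta'\ge0$ on $(0,r)$, this gives
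\[
\frac18\int_\Omega\zeta(\psi)v^2\le-\int_\Omega\zeta'(\psi)\psi|D\psi|^2v^2-2\int_\Omega\zeta(\psi)\psi v\,Dv\cdot D\psi\lesssim\int_{\{\psi>r\}}v^2+r\|v\|\|Dv\|.
\]
We let $\epsilon\to0$, add $\int_{\{\psi>r\}}v^2$ to both sides, and apply Young's inequality.
\end{proof}

\subsection{The weight}
Let $\lambda\ge1$ and $\sigma\ge1$. Define
\[
F(r)=\int_0^ry^{\kappa-1}e^{\lambda y^\beta}\,dy,\qquad G(s)=s-\sqrt s,\qquad A=2\sup_\Omega F(\psi),
\]
\[
\tau(t)=\sigma\Big(\frac{T}{t(T-t)}\Big)^k,\qquad \rho(t)=\tau(t)^{-1/\kappa}\le1,\qquad \varepsilon=\sigma^{-1/k}.
\]
The weight is
\begin{equation}\label{eq-weight}
\varphi=G(s)-A\tau,\qquad\text{where }s=s(t,x)=\tau(t)F(\psi(x)).
\end{equation}
Note that
\begin{equation}\label{eq-size}
s\approx(\psi/\rho)^\kappa,\qquad -A\tau-\tfrac14\le\varphi\le-\tfrac12A\tau .
\end{equation}
The first two derivatives of $\varphi$ with respect to $\psi$ are
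\[
P=G'(s)\tau F'(\psi),\qquad M=G'(s)\tau F''(\psi)+G''(s)\tau^2F'(\psi)^2.
\]
Thus $D\varphi=P\,D\psi$ and $DP=M\,D\psi$. In the next lemma the implicit constants may depend on $\lambda$.

\begin{lemma}\label{lem-weight}
We have
\begin{equation}\label{eq-tau}
|\tau'|\lesssim\varepsilon\rho^{-2},\qquad |\tau'|/\tau\lesssim\varepsilon\rho^{-1}.
\end{equation}
On the set $\{s\ge1\}$,
\begin{gather}
M\ge\frac{\kappa-1+\lambda\beta\psi^\beta}{\psi}\,P,\label{eq-convex}\\
M\gtrsim P\approx\frac s\psi\gtrsim\frac1\rho,\qquad \frac{\sqrt s}{\psi^2}\lesssim M\lesssim\frac{s}{\psi^2},\qquad |DM|\lesssim\frac M\psi,\label{eq-PM}\\
|\varphi_t|\lesssim\varepsilon P^2,\qquad |P_t|\lesssim\varepsilon MP,\qquad |\varphi_{tt}|\lesssim\varepsilon MP^2.\label{eq-time}
\end{gather}
\end{lemma}

\begin{proof}
Put $\ell=t(T-t)/T$. Then $|\tau'|\lesssim\tau/\ell$, $|\tau''|\lesssim\tau/\ell^2$, and
\[
\ell^{-1}=\varepsilon\tau^{1/k}=\varepsilon\rho^{\kappa-2}.
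\]
Since $\tau=\rho^{-\kappa}$, $\kappa\ge1$, and $\rho\le1$, we obtain \eqref{eq-tau} and also
\begin{equation}\label{eq-tau2}
|\tau''|+|\tau'|^2/\tau\lesssim\varepsilon\rho^{-3}.
\end{equation}

For $s\ge1$ we have $1/2\le G'\le1$ and $G''=s^{-3/2}/4$. Moreover,
\[
F''(r)/F'(r)=(\kappa-1+\lambda\beta r^\beta)/r.
\]
This gives \eqref{eq-convex}, and hence $M\gtrsim P$ because $\beta\le1$ and $\psi$ is bounded. Next,
\[
P\approx s/\psi\approx\rho^{-1}s^{1-1/\kappa}\ge\rho^{-1}.
\]
The first term of $M$ is nonnegative and $\lesssim s\psi^{-2}$, and the second is $\approx\sqrt s\,\psi^{-2}$. Each of them is a product of positive factors whose logarithmic derivatives in $\psi$ are $O(1/\psi)$. This proves \eqref{eq-PM}.

Finally,
\[
\varphi_t=(G'F-A)\tau',\qquad P_t=(G'+sG'')\tau'F',\qquad \varphi_{tt}=(G'F-A)\tau''+G''F^2|\tau'|^2,
\]
and $G''F^2\lesssim F^2/s\lesssim1/\tau$. So \eqref{eq-time} follows from \eqref{eq-tau}, \eqref{eq-tau2}, and $M\gtrsim P\gtrsim\rho^{-1}$.
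\end{proof}

By \eqref{eq-PM}, for any $S\ge1$ we have
\begin{equation}\label{eq-S}
\psi^{-2}\lesssim S^{-1/2}M,\qquad \psi^{-1}\lesssim S^{-1}P,\qquad M\lesssim S^{-1}P^2\qquad\text{on }\{s\ge S\},
\end{equation}
with constants independent of $S$. The first of these bounds is the reason for the term $-\sqrt s$ in $G$.

\section{A Carleman estimate without boundary conditions}\label{S4}

The main step in the proof of Theorem \ref{MT} is the following estimate.

\begin{proposition}\label{prop-carleman}
There is $\gamma_1=\gamma_1(d,\Lambda)>0$ such that, if $\gamma\le\gamma_1(\kappa-1)$, then there are $\lambda$ and $\sigma_0$, independent of $T$, with the following property. For all $\sigma\ge\sigma_0$, $f\in L_2(\cQ)$, and $u\in\cS(f)$,
\begin{equation}\label{eq-carleman}
\int_{\cQ}e^{2\varphi}\big(\tau^{1/\kappa}|Du|^2+\tau^{3/\kappa}u^2\big)\lesssim\int_{\cQ}e^{2\varphi}f^2+\int_{\omega_T}e^{2\varphi}\tau^3u^2 .
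\end{equation}
\end{proposition}

For $\kappa=1$, the powers of $\tau$ are those of the classical estimate in \cite{FI}.

\subsection{Functions supported away from the boundary}

\begin{lemma}\label{lem-interior}
There is $\gamma_1=\gamma_1(d,\Lambda)>0$ such that, if $\gamma\le\gamma_1(\kappa-1)$, then there are $\lambda$, $S_1$, and $\sigma_1$ with the following property. Let $\sigma\ge\sigma_1$ and $S\ge S_1$. If $v,v_t,Dv,D^2v\in L_2(\cQ)$ and $v$ is supported in a compact subset of $\cQ\cap\{s\ge S\}$, then
\begin{equation}\label{eq-interior}
\int_{\cQ}e^{2\varphi}M\big(|Dv|^2+P^2v^2\big)\lesssim\int_{\cQ}e^{2\varphi}|v_t-Lv|^2+\int_{(\omega_0)_T}e^{2\varphi}\big(\tau|Dv|^2+\tau^3v^2\big).
\end{equation}
The constant does not depend on $S$.
\end{lemma}

\begin{proof}
Put
\[
w=e^\varphi v,\qquad g=a^{ij}D_i\psi D_j\psi,\qquad Y=aD\varphi=P\,aD\psi,
\]
and
\[
I_1=-Lw-(P^2g+\varphi_t)w,\qquad I_2=w_t+2Y\cdot Dw+2Mg\,w .
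\]
Then
\begin{equation}\label{eq-split}
I_1+I_2=e^\varphi(v_t-Lv)+(2Mg-\dv Y)w .
\end{equation}
The functions $a$, $Y$, $Mg$, and $P^2g+\varphi_t$ are Lipschitz on the support of $w$. Integrating by parts, first for smooth $w$ and then by approximation, we find
\begin{equation}\label{eq-identity}
\begin{split}
\int_{\cQ}I_1I_2&=\int_{\cQ}\Big(2a^{ij}D_iY^lD_jwD_lw-D_l(Y^la^{ij})D_iwD_jw+2Mg\,a^{ij}D_iwD_jw\Big)\\
&\quad+\int_{\cQ}\Big(\dv(P^2gY)-2MP^2g^2\Big)w^2+\cR,
\end{split}
\end{equation}
where
\[
\begin{split}
\cR&=\int_{\cQ}\Big(-\tfrac12a^{ij}_tD_iwD_jw+2w\,a^{ij}D_jwD_i(Mg)\Big)\\
&\quad+\int_{\cQ}\Big(\tfrac12(P^2g+\varphi_t)_t+\dv(\varphi_tY)-2Mg\varphi_t\Big)w^2.
\end{split}
\]

\textbf{The main terms.} Let $E=P(|D^2\psi|+|Da||D\psi|)$. With constants in $O(\cdot)$ that depend only on $d$ and $\Lambda$,
\begin{gather*}
D_iY^l=MD_i\psi\,(aD\psi)^l+O(E),\qquad \dv Y=Mg+O(E),\\
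\dv(P^2gY)=3MP^2g^2+O(P^2gE).
\end{gather*}
Therefore the first integrand in \eqref{eq-identity} equals
\[
2M(aD\psi\cdot Dw)^2+Mg\,a^{ij}D_iwD_jw+O(E)|Dw|^2,
\]
and the second equals $(Mg+O(E))gP^2w^2$. Hence, for some $C_2=C_2(d,\Lambda)$,
\begin{equation}\label{eq-lower}
\int_{\cQ}I_1I_2\ge\int_{\cQ}(\Lambda Mg-C_2E)\big(|Dw|^2+gP^2w^2\big)+\cR .
\end{equation}

We now choose $\gamma_1$ and $\lambda$ so that
\begin{equation}\label{eq-choice}
|D^2\psi|+|Da||D\psi|\le\frac{\Lambda g}{2C_2}\cdot\frac{\kappa-1+\lambda\beta\psi^\beta}{\psi}\quad\text{for }x\in\Omega\setminus\omega_0 .
\end{equation}
Where $\delta<r_0$, the left-hand side is at most $(C_1+3)(\gamma+K\delta^\beta)/\psi$, and $g\ge\Lambda/4$. So \eqref{eq-choice} holds there if $\gamma_1\le\Lambda^2/(8C_2(C_1+3))$ and $\lambda$ is large. On the compact set $\{\delta\ge r_0\}\setminus\omega_0$ we have $g\gtrsim1$, and it holds for large $\lambda$. We fix such a $\lambda$.

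By \eqref{eq-convex} and \eqref{eq-choice},
\[
\Lambda Mg-C_2E\ge\Lambda Mg/2\gtrsim M\quad\text{outside }\omega_0.
\]
In $\omega_0$ we have $E\lesssim P\lesssim M\lesssim\tau$. In particular, $|\dv Y|\lesssim M$ on the whole support of $w$.

\textbf{The remainder.} By Assumption \ref{A2}, \eqref{eq-PM}, and \eqref{eq-S},
\[
|a_t|+|g_t|\lesssim\psi^{-2}\lesssim S^{-1/2}M,\qquad |D(Mg)|\lesssim M/\psi\lesssim S^{-1}MP,\qquad M^2\lesssim S^{-1}MP^2 .
\]
Together with \eqref{eq-time} and $D\varphi_t=P_tD\psi$, this yields
\[
|\cR|+\int_{\cQ}(2Mg-\dv Y)^2w^2\lesssim(\varepsilon+S^{-1/2})\int_{\cQ}M\big(|Dw|^2+P^2w^2\big).
\]

We combine this with \eqref{eq-split}, \eqref{eq-lower}, and $2I_1I_2\le(I_1+I_2)^2$. For large $S$ and $\sigma$ the last integral is absorbed. Since
\[
|Dw|^2+P^2w^2\approx e^{2\varphi}(|Dv|^2+P^2v^2),
\]
we arrive at \eqref{eq-interior}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-carleman}}
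Let $\gamma_1$ and $\lambda$ be as in Lemma \ref{lem-interior}. Put $H(t)=e^{-2A\tau(t)}$ and
\[
J_0=\int_0^TH\rho^{-4}\|u\|^2\,dt,\qquad J_1=\int_0^TH\rho^{-2}\|Du\|^2\,dt .
\]
Both are finite, because $H$ vanishes to infinite order at $0$ and $T$. Let $Z$ denote the right-hand side of \eqref{eq-carleman}.

\textbf{Step 1: cutting off the boundary layer.} We claim that, for a fixed large $S$ and all $\sigma\ge\sigma_1$,
\begin{equation}\label{eq-step1}
I:=\int_{\{s\ge2S\}}e^{2\varphi}M\big(|Du|^2+P^2u^2\big)\lesssim J_0+J_1+Z .
\end{equation}

Let $\chi=\chi_0(s/S)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=0$ on $[0,1]$, and $\chi_0=1$ on $[2,\infty)$. The derivatives of $\chi$ are supported in the layer $\Sigma=\{S\le s\le2S\}$, and
\[
|D\chi|\lesssim\psi^{-1},\qquad |L\chi|\lesssim\psi^{-2},\qquad |\chi_t|\lesssim|\tau'|/\tau\lesssim\rho^{-1}.
\]
Take $\zeta_n\in C_c^\infty((0,T))$ with $0\le\zeta_n\le1$, $\zeta_n=1$ on $(1/n,T-1/n)$, and $|\zeta_n'|\le Cn$. The function $v=\zeta_n\chi u$ is admissible in Lemma \ref{lem-interior}. By \eqref{eq-ineq},
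\[
|v_t-Lv|\lesssim\frac{|Dv|}{\psi}+\frac{|v|}{\psi^2}+|f|+|\zeta_n'u|+\bI_\Sigma\Big(\frac{|Du|}{\psi}+\frac{|u|}{\psi^2}+\frac{|u|}{\rho}\Big).
\]

By \eqref{eq-S}, we can fix $S\ge\max\{S_1,2\}$ so large that the first two terms are absorbed by the left-hand side of \eqref{eq-interior}. From now on constants may depend on $S$. On $\Sigma$ we have $\psi\approx\rho$ and $e^{2\varphi}\approx H$, so the last term contributes at most $C(J_0+J_1)$. By \eqref{eq-size}, $\int_{\cQ}e^{2\varphi}|\zeta_n'u|^2\to0$ as $n\to\infty$. Hence
\[
I\lesssim J_0+J_1+Z+\int_{(\omega_0)_T}e^{2\varphi}\tau|Du|^2 .
\]

To remove the last term, take $\eta\in C_c^\infty(\omega)$ with $\eta=1$ on $\omega_0$. Multiply $u_t-Lu$ by $\eta^2\tau e^{2\varphi}u$ and integrate by parts. In $\omega_T$ we have $\delta\gtrsim1$ and $|\varphi_t|+|\tau'|/\tau+|D\varphi|^2\lesssim\tau^2$. So \eqref{eq-ineq} and Young's inequality give
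\[
\int_{\cQ}\eta^2e^{2\varphi}\tau|Du|^2\lesssim Z.
\]
This proves \eqref{eq-step1}.

\textbf{Step 2: the mass lies outside the layer.} Let $N\ge1$. On the set $\{\psi>N\rho\}$, \eqref{eq-size} gives $s\gtrsim N$ and $\psi\lesssim\rho s$. If $N$ is large, then $s\ge2S\ge4$ there, so that $2G(s)\ge s$. By \eqref{eq-PM}, on this set
\[
e^{2\varphi}MP^2\gtrsim He^s\psi^{-4}\gtrsim H\rho^{-4}e^ss^{-4}\gtrsim NH\rho^{-4}.
\]
Suppose that $N\sigma^{-1/\kappa}\le r_1$. We apply Lemma \ref{lem-layer} with $r=N\rho(t)$, multiply by $H\rho^{-4}$, and integrate in $t$. With constants independent of $N$, this gives
\[
J_0\lesssim N^{-1}I+N^2J_1\lesssim N^{-1}(J_0+J_1+Z)+N^2J_1 .
\]
We fix $N$ large enough to absorb $J_0$. For all sufficiently large $\sigma$ it follows that
\begin{equation}\label{eq-step2}
J_0\lesssim J_1+Z .
\end{equation}

\textbf{Step 3: the energy inequality.} By \eqref{eq-energy}, in the sense of distributions,
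\[
\frac{d}{dt}\|u\|^2+K^{-1}\|Du\|^2\le K\|u\|^2+2\|f\|\|u\|.
\]
We test this with $H\rho^{-2}$. Let $\sigma\ge\sigma_0$ and $\varepsilon_0=\sigma_0^{-1/k}$. By \eqref{eq-tau},
\[
|(H\rho^{-2})'|\lesssim|\tau'|H\rho^{-2}\lesssim\varepsilon_0H\rho^{-4}.
\]
Also $\rho^2\le\sigma^{-2/\kappa}\le\varepsilon_0$, and
\[
2\rho^{-2}\|f\|\|u\|\le\varepsilon_0\rho^{-4}\|u\|^2+\varepsilon_0^{-1}\|f\|^2.
\]
Since $H\lesssim e^{2\varphi}$, we obtain
\begin{equation}\label{eq-step3}
J_1\lesssim\varepsilon_0J_0+\varepsilon_0^{-1}Z,
\end{equation}
with a constant independent of $\sigma_0$.

We fix $\sigma_0$ so large that \eqref{eq-step2} and \eqref{eq-step3} imply $J_0+J_1\lesssim Z$. Then $I\lesssim Z$ by \eqref{eq-step1}. On $\{s\ge2S\}$ we have $M\gtrsim P\gtrsim\rho^{-1}$, and on $\{s<2S\}$ we have $e^{2\varphi}\lesssim H$. Therefore the left-hand side of \eqref{eq-carleman} is bounded by $C(I+J_0+J_1)\lesssim Z$. \qed

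\section{Proof of Theorem \ref{MT}}\label{S5}

We take $\gamma_0=\gamma_1/2$. The proof of $(a)$ uses only $\gamma\le\gamma_1(\kappa-1)$, and the factor $1/2$ is needed at the end of the proof of $(c)$. Fix a ball $B_r$ with $r\le1/4$ such that the concentric ball $B_{4r}$ is compactly contained in $\omega$.

\subsection*{Proof of $(a)$}
Apply Proposition \ref{prop-carleman} with $B_r$ in place of $\omega$, $f=0$, and $\sigma=\sigma_0$. In $(0,T)\times B_{4r}$, the function $u$ solves a parabolic equation with bounded lower-order coefficients. The local maximum estimate therefore gives
\[
\|u(t)\|_{L_\infty(B_r)}\lesssim t^{-(d+2)/2}\|u\|_{L_1(\omega_T)}.
\]
Since $t^{-1}\le\tau$ and $e^{2\varphi}\le e^{-A\tau}$, the right-hand side of \eqref{eq-carleman} is $\lesssim\|u\|^2_{L_1(\omega_T)}$.

For $t\in(T/4,3T/4)$ we have $\tau\lesssim T^{-k}$. By \eqref{eq-energy} and Gronwall's inequality, $\|u(T)\|^2\le e^K\|u(t)\|^2$. So, by \eqref{eq-size}, the left-hand side of \eqref{eq-carleman} is at least $Te^{-C/T^k}\|u(T)\|^2$. This proves \eqref{eq-obs}. \qed

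\subsection*{Proof of $(b)$}
We approximate $\cD$ by sets that are piecewise constant in time. For $n\ge1$ and $0\le j<n$, put
\[
\Delta_j=[jT/n,(j+1)T/n],\qquad \cD_j=\{x:(t,x)\in\cD\text{ for some }t\in\Delta_j\}.
\]
Let $V_j$ be the closure in $W^1_2(\Omega)$ of the smooth functions on $\bR^d$ that vanish near $\cD_j$.

We solve successively on each $\Delta_j$ the variational problem with form domain $V_j$. By Lions' theorem, for any $u_0\in L_2(\Omega)$ and $h\in L_2(\cQ)$ this gives a solution $u_n\in C([0,T];L_2(\Omega))$ of $u_t-Lu+cu=h$ with $u_n(0)=u_0$. In the same way, each $z_T\in L_2(\Omega)$ determines a solution $z$ of $-z_t-Lz+cz=0$ with $z(T)=z_T$. Adding the duality identities on the intervals $\Delta_j$, we get
\begin{equation}\label{eq-dual}
\int_\Omega u_n(T)z_T=\int_\Omega u_0z(0)+\int_{\cQ}hz .
\end{equation}

The function $z(T-t,x)$ satisfies the energy identity, and by interior regularity it is locally a strong solution. Hence it belongs to $\cS(0)$ for the time-reversed coefficients, with $K$ replaced by a constant depending only on $K$, $\Lambda$, and $\operatorname{diam}\Omega$. By $(a)$,
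\[
\|z(0)\|\le e^{C/T^k}\|z\|_{L_1(\omega_T)},
\]
with $C$ independent of $n$ and $\cD$. Thus $z|_{\omega_T}\mapsto-\int_\Omega u_0z(0)$ is a well-defined bounded functional on a subspace of $L_1(\omega_T)$. By the Hahn--Banach theorem, it is represented by some $h_n\in L_\infty(\omega_T)$ of norm at most $e^{C/T^k}\|u_0\|$. We extend $h_n$ by zero. With $h=h_n$, \eqref{eq-dual} gives $u_n(T)=0$.

By the energy estimate, $u_n$ is bounded in $L_2(0,T;W^1_2(\Omega))$. Moreover, $u_n\in W^{0,1}_{2,\cD}(\cQ)$. Indeed, consider the products $\zeta(t)v(x)$, where $\zeta$ is smooth with compact support in the interior of $\Delta_j$, and $v$ is smooth and vanishes near $\cD_j$. They belong to $C^\infty_{\cD}$, and their span is dense in $L_2(\Delta_j;V_j)$.

Along a subsequence, $u_n\to u$ weakly in $W^{0,1}_{2,\cD}(\cQ)$ and $h_n\to h$ weakly$^*$ in $L_\infty(\cQ)$. Let $\phi\in C^\infty_{\cD}$. Since $\cD$ is compact, for large $n$ we have $\phi(t,\cdot)\in V_j$ whenever $t\in\Delta_j$. So \eqref{eq-weak} holds for $u_n$ and $h_n$ with $u_T=0$, and we can pass to the limit. \qed

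\subsection*{Proof of $(c)$}
Assume that $\|v\|=1$, and put $\eta=\|v\|_{L_2(\omega)}\le1$. We first show that the heat flow of $v$ stays small in $B_r$ for a short time. As in \cite{LR,JL}, let
\[
W(\cdot,y)=\sum_{n\ge0}\frac{y^{2n+1}}{(2n+1)!}\cL^nv .
\]
This is an entire function of $y$ with $\|W(\cdot,y)\|\le|y|e^{\sqrt\mu|y|}$. For real $y$ it solves $W_{yy}+LW=0$, with $W=0$ and $W_y=v$ at $y=0$.

The coefficients are Lipschitz in $B_{4r}$. The stability estimate for the elliptic Cauchy problem \cite[Theorem 1.7]{ARRV} states that, for some $\theta\in(0,1)$,
\[
\|W\|_{L_2(B_r\times(0,r))}\lesssim\eta^\theta\big(\eta+\|W\|_{L_2(B_{4r}\times(0,4r))}\big)^{1-\theta}.
\]
The right-hand side is at most $e^{C\sqrt\mu}\eta^\theta$.

For a unit vector $\zeta\in L_2(B_r)$, consider the entire function
\[
y\mapsto\int_0^y\int_{B_r}W(x,y')\zeta(x)\,dx\,dy'.
\]
It is bounded by $e^{C\sqrt\mu}$ for $|y|\le2$, and by $e^{C\sqrt\mu}\eta^\theta$ on $[0,r]$. By the two-constants theorem, it is bounded by $e^{C\sqrt\mu}\eta^{\theta'}$ for $|y|\le1$, where $\theta'>0$ depends only on $\theta$ and $r$. Cauchy's estimates now give
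\begin{equation}\label{eq-powers}
\|\cL^nv\|_{L_2(B_r)}\le(2n+2)!\,e^{C\sqrt\mu}\eta^{\theta'},\qquad n\ge0 .
\end{equation}

Choose $T=\mu^{\kappa/2-1}$ and put $\nu=\mu^{\kappa/2}$, so that $\mu T=T^{-k}=\nu\ge1$. The function $u(t)=e^{-t\cL}v$ belongs to $\cS(0)$ if $K\ge\Lambda^{-1}$, which we may assume. By $(a)$, applied with $B_r$ in place of $\omega$,
\begin{equation}\label{eq-c1}
e^{-\nu}\le\|u(T)\|\le e^{C_3\nu}\sup_{t\le T}\|u(t)\|_{L_2(B_r)} .
\end{equation}

Let $n_0=\lceil(C_3+5)\nu\rceil$. In the Taylor series of $u(t)$, we use \eqref{eq-powers} for $n<n_0$, noting that $(2n+2)!/n!\le(2n_0)^{n+2}$. For $n\ge n_0$ we use $\|\cL^nv\|\le\mu^n$. This gives
\[
\sup_{t\le T}\|u(t)\|_{L_2(B_r)}\le4n_0^3(1+2n_0T)^{n_0}e^{C\sqrt\mu}\eta^{\theta'}+e^{e\nu-n_0}.
\]
The last term contributes at most $e^{-2\nu}\le e^{-\nu}/2$ to the right-hand side of \eqref{eq-c1}. Since $n_0T\approx\mu^{\kappa-1}$, we conclude that
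\[
1\le\exp\Big(C\mu^{\kappa/2}\big(1+(\kappa-1)\log\mu\big)\Big)\,\eta .
\]

If $\kappa=1$, this is the assertion. If $\kappa>1$, we apply it with $\kappa'=(1+\kappa)/2$ in place of $\kappa$. This is allowed because $\gamma\le\gamma_1(\kappa'-1)$, and it removes the logarithm. \qed

\section{Proof of Proposition \ref{prop-sharp}}\label{S6}

We identify $\bR^2$ with $\mathbb C$ and place the vertex at the origin. Then $\Omega$ lies in the sector $\Pi=\{|\arg z|\le\alpha/2\}$ and coincides with its interior near $0$. For $z\in\Pi$, define
\[
f_0(z)=e^{-z^\vartheta},\qquad f_n(z)=\frac{(-1)^n}{(n-1)!}\int_0^\infty y^{n-1}f_0(z+y)\,dy\quad(n\ge1).
\]
These functions are holomorphic in the interior of $\Pi$, and $f_n'=f_{n-1}$.

Since $\vartheta\alpha<\pi$ and $\vartheta>1$, there is $c_1>0$ such that
\[
|f_0(z+y)|\le Ce^{-c_1|z|^\vartheta}e^{-y}\qquad\text{for }z\in\Pi,\ y\ge0.
\]
Hence $|f_n(z)|\le Ce^{-c_1|z|^\vartheta}$ uniformly in $n$. Consider the following series of Vekua type:
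\[
v(z)=\operatorname{Re}\sum_{n\ge0}\frac{(-\bar z/4)^n}{n!}f_n(z).
\]
Differentiating term by term and using $\Delta=4\p_z\p_{\bar z}$, we get $\Delta v=-v$. Moreover, $v$ is continuous on $\Pi$, $v(0)=1$, and
\[
|v(z)|+|Dv(z)|\le Ce^{-c_1|z|^\vartheta/2}.
\]

The function $u(t,x)=e^{-\mu t}v(\sqrt\mu\,x)$ solves the heat equation in $\cQ$. For large $\mu$,
\[
\|u(t)\|\approx\mu^{-1/2}e^{-\mu t},\qquad \|Du(t)\|\lesssim e^{-\mu t}.
\]
Consequently,
\[
\frac{d}{dt}\|u\|^2=-2\mu\|u\|^2\le-K^{-1}\|Du\|^2
\]
with $K$ independent of $\mu$. So $u\in\cS(0)$. Since $\omega$ is at a positive distance from the origin, $|u|\le Ce^{-c_2\mu^{\vartheta/2}}$ in $\omega_T$ for some $c_2>0$. The proposition follows with $c_0=c_2/2$. \qed

\end{document}
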